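\documentclass[12pt]{article}

\usepackage[top=1in,bottom=1.2in,left=1.35in,right=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{itemsep=3pt,parsep=0pt,topsep=3pt,partopsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{The Gy\'arf\'as--Lehel conjecture for six colors and bounded diameter covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
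\maketitle

\begin{abstract}
Gy\'arf\'as and Lehel conjectured in 1977 that $2r-2$ monochromatic components suffice to cover any $r$-colored complete bipartite graph. This was known for $r\le5$. We prove it for $r=6$. We also show that, for every $r$, the bounded-diameter strengthening proposed by DeBiasio, Kamel, McCourt, and Sheats is equivalent to the original conjecture, and that diameter \emph{five} is enough. Hence the strengthening, previously known for $r\le3$, holds for all $r\le6$.
\end{abstract}

\section{Introduction}

All graphs are finite. A graph is \emph{$r$-colored} if each edge has a color from $[r]=\{1,\dots,r\}$. We let $K[A,B]$ denote the complete bipartite graph whose partite classes are the nonempty sets $A$ and $B$. A \emph{component of color $i$} is a connected component of the spanning subgraph formed by the edges of color $i$. It may be a single vertex, and components of different colors are always regarded as different objects. A family of subgraphs \emph{covers} a set of vertices if each of these vertices lies in a member of the family. A cover of a graph is a cover of its vertex set, and a cover by $k$ subgraphs may use fewer than $k$.

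In its version for complete graphs, the Henderson--Ryser conjecture~\cite{HE} asserts that $r-1$ monochromatic components are enough to cover any $r$-colored complete graph. It holds for $r\le5$ by work of Gy\'arf\'as and of Tuza; see the survey~\cite{DKMS}. Counterexamples with $r=q+1$, for all sufficiently large primes $q$, have recently been announced~\cite{OAI}.

This paper concerns the corresponding problem for complete bipartite graphs, raised by Gy\'arf\'as and Lehel in 1977; see~\cite{GY,CFGLT}.

\begin{conjecture}\label{conjbip}
For $r\ge2$, every $r$-colored complete bipartite graph has a cover by $2r-2$ monochromatic components.
\end{conjecture}

A cover by $2r-1$ components always exists (Observation~\ref{twovertices}), and $2r-2$ may be necessary (Example~\ref{ex:lower}). Chen, Fujita, Gy\'arf\'as, Lehel, and T\'oth~\cite{CFGLT} established the cases $r\le5$. More recently, Aharoni, Berger, Briggs, Guo, and Zerbib~\cite{ABBGZ} proved a fractional version and introduced \emph{looms} as an approach to the conjecture, and Guo~\cite{GUO} used looms to give another proof for $r=4$. Our main result settles the first open case.

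\begin{theorem}\label{thm:main}
Every $6$-colored complete bipartite graph has a cover by ten monochromatic components.
\end{theorem}

Mili\'cevi\'c~\cite{MI} asked for covers of complete graphs in which the monochromatic pieces also have bounded diameter. Pokrovskiy~\cite{P} showed that, for each $r$, this is equivalent to the Henderson--Ryser conjecture; his bound on the diameter depends on $r$. The bipartite form of the problem is due to DeBiasio, Kamel, McCourt, and Sheats~\cite{DKMS}, and we state it in the notation of~\cite{DGS}.

\begin{conjecture}\label{conjdiam}
For $r\ge2$, there is an integer $d$ such that every $r$-colored complete bipartite graph has a cover by $2r-2$ monochromatic subgraphs of diameter at most $d$. The least such $d$ is denoted by $f(r)$.
\end{conjecture}

In fact, \cite{DKMS} asks for a bound independent of $r$, and proves $f(2)\le4$ and $f(3)\le6$. DeBiasio, Gy\'arf\'as, and S\'ark\"ozy~\cite{DGS} determined that $f(2)=3$, and recorded that the existence of $f(r)$ was known only for $r\le3$. Our second result shows that $f(r)$ exists exactly when Conjecture~\ref{conjbip} holds for $r$, and that $f(r)\le5$ in that case. Its short proof keeps track of distances in a reduction from~\cite[Section~2]{CFGLT}.

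\begin{theorem}\label{thm:diam}
Let $r\ge2$. If an $r$-colored complete bipartite graph has a cover by $2r-2$ monochromatic components, then it has a cover by $2r-2$ monochromatic trees, one of diameter at most five and the others of diameter at most three.
\end{theorem}

A complete multipartite graph with at least two parts has a spanning complete bipartite subgraph. So the two theorems, together with the cases $r\le5$ of Conjecture~\ref{conjbip} from~\cite[Theorem~1]{CFGLT}, give the following.

\begin{corollary}\label{cor:multi}
For $2\le r\le6$, every $r$-colored complete multipartite graph with at least two parts has a cover by $2r-2$ monochromatic trees of diameter at most five. In particular, $f(4)$, $f(5)$ and $f(6)$ exist and are at most five.
\end{corollary}

Theorem~\ref{thm:main} also has a dual form. Let $\mathcal A$ and $\mathcal B$ be nonempty $6$-partite $6$-uniform hypergraphs with the same six parts, and suppose that each edge of $\mathcal A$ meets each edge of $\mathcal B$. Then some set of at most ten vertices meets all edges of $\mathcal A\cup\mathcal B$. To see this, color each pair in $\mathcal A\times\mathcal B$ by a part in which the two edges meet, and note that the edges in a monochromatic component have a common vertex.

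The following notation is used throughout. In an $r$-colored graph, $\cC_i$ is the set of components of color $i$, and $\cC=\cC_1\cup\dots\cup\cC_r$. For a vertex $x$, we let $C_i(x)$ be the member of $\cC_i$ that contains $x$, and we put
\[
\cC(x)=\{C_1(x),\dots,C_r(x)\}.
\]
We write $K\cap X$ for the set of vertices of $X$ in a component $K$. If $w$ is a real function on $\cC$ and $\cD\subseteq\cC$, then $w(\cD)=\sum_{K\in\cD}w(K)$.

\begin{observation}\label{twovertices}
Let $G=K[A,B]$ be $r$-colored, and let $a\in A$ and $b\in B$. Then $\cC(a)$ covers $B$, $\cC(b)$ covers $A$, and $\cC(a)\cap\cC(b)\ne\emptyset$. Thus $\cC(a)\cup\cC(b)$ is a cover of $G$ with at most $2r-1$ members.
\end{observation}

\begin{proof}
The ends of an edge of color $i$ lie in the same component of color $i$.
\end{proof}

To prove Theorem~\ref{thm:main}, we assign a vector of length $64$ to each vertex of a minimal counterexample, so that the two partite classes span orthogonal subspaces. One class therefore has a small basis. The main point is that, with a few exceptions, \emph{every component of every color contains at least two vertices of this basis}. Counting basis vertices beyond the first two in each component then gives a fractional cover of the other class with small total weight. We round it to four components, which together with the six components at one vertex cover the graph.

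The vectors we use are those of Lov\'asz, Ne\v{s}et\v{r}il, and Pultr~\cite{LNP}. A related theorem of Alon~\cite{AL} was applied in~\cite{CFGLT} to bound the number of components of a single color. Fractional covers of one class obtained from the other class appear in~\cite{ABBGZ}, and our rounding step is a variant of Lov\'asz's argument for covers of $r$-partite hypergraphs~\cite{LO,AHK}.

The argument does not reach seven colors (see Remark~\ref{rem:seven}), and we do not determine $f(r)$ exactly. This leaves the following question.

\begin{question}
Does Conjecture~\ref{conjbip} hold for $r=7$? Is $f(r)\le4$ for $r=4,5,6$?
\end{question}

\section{Two examples}\label{exes}

Both examples in this section are known. The first, due to Gy\'arf\'as~\cite{GY} (see also~\cite[Proposition~1]{CFGLT}), shows that the number of subgraphs in Theorem~\ref{thm:main} and Corollary~\ref{cor:multi} is optimal. The verification follows~\cite{GUO}.

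\begin{example}\label{ex:lower}
Let $A=[r-1]$, let $B$ be the set of injections from $A$ to $[r]$, and give the edge $(a,b)$ the color $b(a)$. Every cover of $K[A,B]$ by monochromatic components has at least $2r-2$ members.
\end{example}

\begin{proof}
Each component with an edge is a star $C_i(a)$ containing just one vertex $a$ of $A$. We may assume that a cover consists of such stars, and identify it with a set $T\subseteq A\times[r]$. Since $A$ is covered, $T$ meets every row $\{a\}\times[r]$. Since $B$ is covered, the graph of every injection meets $T$. By Hall's theorem, for some $1\le k\le r-1$ there are $k$ rows whose cells outside $T$ lie in at most $k-1$ columns. Hence
\[
|T|\ge k(r-k+1)+(r-1-k)=2r-2+(k-1)(r-1-k)\ge2r-2.\qedhere
\]
\end{proof}

The second example, from~\cite{CFGLT}, will illustrate the limits of our dimension bound.

\begin{example}\label{ex:doubling}
Let $A$ and $B$ be disjoint copies of $\{0,1\}^{r-1}$. Color $(a,b)$ by the first coordinate in which $a$ and $b$ differ, and by $r$ if there is no such coordinate. Every monochromatic component is a complete bipartite graph meeting both classes, and color $r$ is a perfect matching with $2^{r-1}$ edges.
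\end{example}

\section{Properties of a minimal counterexample}\label{sec:reductions}

Fix $r\ge3$. A \emph{counterexample} is an $r$-colored graph $G=K[A,B]$ that has no cover by $2r-2$ monochromatic components. It is \emph{minimal} if no counterexample with $r$ colors has fewer vertices. Throughout this section, $G$ is a minimal counterexample. The first lemma collects reductions from~\cite{CFGLT}, with proofs included for completeness.

\begin{lemma}\label{basic}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(i)] $|\cC(a)\cap\cC(b)|=1$ for all $a\in A$ and $b\in B$.
\item[(ii)] Every member of $\cC$ meets both $A$ and $B$.
\item[(iii)] $|\cC_i|\ge2r-1$ for every $i\in[r]$.
\item[(iv)] $\cC(x)\ne\cC(x')$ for distinct vertices $x,x'$ in the same partite class.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the cover in Observation~\ref{twovertices} has at most $2r-2$ members.

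(ii) Suppose, by symmetry, that a component $K$ contains $a\in A$ and misses $B$. Take any $b\in B$. Then $\cC(a)\setminus\{K\}$ covers $B$, while $\cC(b)$ covers $A$ and does not contain $K$. So $(\cC(a)\cup\cC(b))\setminus\{K\}$ is a cover with $2r-2$ members.

(iii) The family $\cC_i$ covers $G$.

(iv) Suppose that $\cC(x)=\cC(x')$. By minimality, $G-x'$ has a cover by $2r-2$ components. Replace each of them by the component of $G$ of the same color that contains it. One of the resulting components contains $x$, and hence also $x'$. So they cover $G$, a contradiction.
\end{proof}

Deleting any member from the cover $\cC(a)\cup\cC(b)$ must leave a vertex uncovered. The next lemma records what this gives.

\begin{lemma}\label{separated}
Let $K\in\cC$.
\begin{enumerate}
\item[(i)] For every vertex $x$ outside $K$, there is a vertex $x'$ of $K$, in the same partite class as $x$, with $\cC(x)\cap\cC(x')=\emptyset$.
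\item[(ii)] There are distinct vertices $x,x'$ in the same partite class with $\cC(x)\cap\cC(x')=\{K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Say $x\in B$, and choose $a\in K\cap A$ using Lemma~\ref{basic}(ii). The family $(\cC(a)\cup\cC(x))\setminus\{K\}$ has $2r-2$ members, so it misses a vertex $x'$. By Observation~\ref{twovertices}, $x'$ lies in $K$. The family includes all of $\cC(x)$, which covers $A$. Therefore $x'\in B$ and $\cC(x)\cap\cC(x')=\emptyset$.

(ii) Choose $a\in K\cap A$ and $b\in K\cap B$. As before, $(\cC(a)\cup\cC(b))\setminus\{K\}$ misses a vertex $x'$ of $K$. This family covers $a$ and $b$, so $x'\notin\{a,b\}$. Take $x$ to be whichever of $a,b$ is in the class of $x'$.
\end{proof}

Following~\cite{CFGLT}, we call a vertex $x$ a \emph{singleton} if no member of $\cC(x)$ contains another vertex of the partite class of $x$. Singletons account for the exceptions mentioned in the introduction.

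\begin{lemma}\label{onevertex}
If some component contains a vertex $x$ and no other vertex of the partite class of $x$, then $x$ is a singleton.
\end{lemma}

\begin{proof}
Let $K$ be this component, and let $x''\ne x$ be in the class of $x$. Apply Lemma~\ref{separated}(i) to $K$ and $x''$. The vertex it provides must be $x$, so $\cC(x)\cap\cC(x'')=\emptyset$.
\end{proof}

For $r=5$, the next bound was obtained for each partite class separately in~\cite[Lemma~1]{CFGLT}.

\begin{proposition}\label{singletons}
The graph $G$ has at most $r-3$ singletons in total.
\end{proposition}

\begin{proof}
If $a\in A$ and $b\in B$ were both singletons, their common component would have vertex set $\{a,b\}$, contrary to Lemma~\ref{separated}(ii). We may therefore assume that all singletons lie in $B$. Suppose that $S\subseteq B$ is a set of $r-2$ singletons, and put $B'=B\setminus S$. For each $a\in A$, the vertices of $S$ lie in exactly $r-2$ members of $\cC(a)$, and none of these meets $B'$. By Lemma~\ref{basic}(i), every vertex of $B'$ lies in exactly one of the other two members of $\cC(a)$.

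Let $\cD$ be the set of components of color $1$ that miss $S$. By Lemma~\ref{basic}(ii) and (iii), each of them meets $B'$, and
\[
|\cD|\ge(2r-1)-(r-2)=r+1.
\]
For $K\in\cD$, apply the previous paragraph to a vertex $a\in K\cap A$. This gives a component $K^*$ with $K^*\cap B'=B'\setminus K$. The components $K^*$, for $K\in\cD$, are distinct, because their intersections with $B'$ are distinct. Any two of them, say $K^*$ and $L^*$, have a common vertex, since both contain $M\cap B'$ for every $M\in\cD\setminus\{K,L\}$. So they have pairwise different colors, which is impossible as $|\cD|>r$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:diam}}\label{mainproof}

We first find a small set of vertices that meets nearly every component twice. We then turn this set into a cover, proving Theorem~\ref{thm:main}. Diameters are treated last.

\subsection{Bases}\label{sec:bases}

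In this subsection, $G=K[A,B]$ is again a minimal counterexample with $r\ge3$ colors. Introduce an indeterminate $t_K$ for each $K\in\cC$, and let $\mathbb F$ be the field of rational functions over $\mathbb Q$ in these indeterminates. We abbreviate $t_{C_i(x)}$ to $t_i(x)$. To each vertex $x$ we assign a vector $v(x)\in\mathbb F^{2^r}$, whose coordinates are indexed by the sets $I\subseteq[r]$ and given by
\[
v(x)_I=\prod_{i\in I}t_i(x).
\]
Let $U_A$ and $U_B$ be the subspaces spanned by the vectors of $A$ and of $B$, respectively. A \emph{basis of $A$} is a set of $\dim U_A$ vertices of $A$ whose vectors span $U_A$. A basis of $B$ is defined in the same way.

\begin{lemma}\label{dimension}
We have $\dim U_A+\dim U_B\le2^r$.
\end{lemma}

\begin{proof}
The bilinear form
\[
\langle u,w\rangle=\sum_{I\subseteq[r]}(-1)^{r-|I|}\,u_I\,w_{[r]\setminus I}
\]
is nondegenerate, since its matrix is a signed permutation matrix. For $a\in A$ and $b\in B$,
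\[
\langle v(a),v(b)\rangle=\prod_{i=1}^r\bigl(t_i(a)-t_i(b)\bigr)=0,
\]
because the factor indexed by the color of $(a,b)$ is zero. Thus $U_A$ and $U_B$ are orthogonal.
\end{proof}

\begin{lemma}[Two basis vertices]\label{twobasis}
Let $A_0$ be a basis of $A$, and let $K\in\cC$. Then $|K\cap A_0|\ge1$. If $K$ contains no singleton, then $|K\cap A_0|\ge2$.
\end{lemma}

\begin{proof}
Let $i$ be the color of $K$, and put $J=[r]\setminus\{i\}$. For $b\in K\cap B$, define a linear functional $\lambda_b$ on $\mathbb F^{2^r}$ by
\[
\lambda_b(u)=\sum_{I\subseteq J}u_I\prod_{j\in J\setminus I}\bigl(-t_j(b)\bigr).
\]
Its value at the vector of a vertex $a\in A$ is the polynomial
\[
P(a,b):=\lambda_b(v(a))=\prod_{j\in J}\bigl(t_j(a)-t_j(b)\bigr).
\]
By Lemma~\ref{basic}(i), the vertices $a$ and $b$ have exactly one common component, and its color is $i$ if and only if $a\in K$. Hence
\begin{equation}\label{support}
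P(a,b)\ne0\quad\text{if and only if}\quad a\in K.
\end{equation}
Since $K$ meets both classes, such a vertex $b$ exists and $\lambda_b$ is not identically zero on $U_A$. It is therefore nonzero at the vector of some vertex of $A_0$, and by~\eqref{support} that vertex lies in $K$.

Now suppose that $K$ contains no singleton. By Lemma~\ref{onevertex}, $K$ has at least two vertices in each class. Choose distinct $a,a'\in K\cap A$ and distinct $b,b'\in K\cap B$ so that one of these two pairs is the pair given by Lemma~\ref{separated}(ii). The vertices of that pair lie in different components in every color of $J$. By Lemma~\ref{basic}(iv), the vertices of the other pair lie in different components in some color $j\in J$. Moreover, by Lemma~\ref{basic}(i), neither of $a,a'$ shares a component of color $j$ with $b$ or $b'$. So
\[
t_j(a),\quad t_j(a'),\quad t_j(b),\quad t_j(b')
\]
are four different indeterminates.

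Consider the determinant
\[
D=P(a,b)P(a',b')-P(a',b)P(a,b'),
\]
and substitute $t_j(b)$ for $t_j(a)$. The first product becomes zero. In the second product, the two factors of color $j$ become $t_j(a')-t_j(b)$ and $t_j(b)-t_j(b')$, which are nonzero. Its other factors are unchanged, and are nonzero by~\eqref{support}. Thus $D\ne0$.

It follows that the linear map $u\mapsto(\lambda_b(u),\lambda_{b'}(u))$ sends $U_A$ onto $\mathbb F^2$. By~\eqref{support}, it sends the vector of every vertex of $A_0\setminus K$ to zero. Hence at least two vertices of $A_0$ lie in $K$.
\end{proof}

\subsection{Weights}\label{sec:weights}

We now specialize to six colors. The following rounding lemma applies to any $6$-colored graph.

\begin{lemma}\label{rounding}
Let $z$ be a nonnegative function on the set $\cC$ of components of a $6$-colored graph. There is a family $\cD\subseteq\cC$ with $|\cD|\le4$ such that every vertex $x$ not covered by $\cD$ satisfies
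\[
z(\cC(x))\le\tfrac49\,z(\cC).
\]
\end{lemma}

\begin{proof}
For each color $i$, list the members of $\cC_i$ in order of nonincreasing weight. Let $z_{i,1}\ge z_{i,2}\ge\cdots$ be their weights, continued by zeros. Given nonnegative integers $n_1,\dots,n_6$ with sum four, let $\cD$ consist of the first $n_i$ components of each color $i$ (all of them, if there are fewer). A vertex $x$ not covered by $\cD$ satisfies
\begin{equation}\label{leftover}
z(\cC(x))\le\sum_{i=1}^6z_{i,n_i+1}.
\end{equation}
Choose $(n_1,\dots,n_6)$ at random. With probability $2/3$, take a uniformly random permutation of $(1,1,1,1,0,0)$, and otherwise take a uniformly random permutation of $(2,2,0,0,0,0)$. Each $n_i$ then equals $0$, $1$, $2$ with probabilities $4/9$, $4/9$, $1/9$, respectively. The expectation of the right side of~\eqref{leftover} is
\[
\sum_{i=1}^6\left(\tfrac49z_{i,1}+\tfrac49z_{i,2}+\tfrac19z_{i,3}\right)\le\tfrac49\,z(\cC),
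\]
so some choice has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails, and let $G=K[A,B]$ be a minimal counterexample with $r=6$. Let $A_0,B_0$ be bases of $A,B$, and let $S_A,S_B$ be the sets of singletons in $A,B$. By Lemma~\ref{dimension} and Proposition~\ref{singletons},
\[
\bigl(|A_0|+|S_A|\bigr)+\bigl(|B_0|+|S_B|\bigr)\le64+3=67.
\]
After exchanging the classes if necessary, we have
\begin{equation}\label{small}
N:=|A_0|+|S_A|\le33.
\end{equation}

For $K\in\cC$, define
\[
p(K)=|K\cap A_0|+|K\cap S_A|.
\]
Every vertex of $A$ lies in exactly one member of $\cC_i$ and, by Lemma~\ref{basic}(i), in exactly one member of $\cC(b)$. Therefore
\begin{equation}\label{sums}
p(\cC_i)=N\quad\text{for all }i\in[6],
\qquad
p(\cC(b))=N\quad\text{for all }b\in B.
\end{equation}
We claim that
\begin{equation}\label{atleasttwo}
p(K)\ge2\quad\text{whenever }K\cap S_B=\emptyset.
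\end{equation}
Indeed, if $K$ meets $S_A$, then both terms in the definition of $p(K)$ are positive, by the first assertion of Lemma~\ref{twobasis}. Otherwise $K$ contains no singleton, and the second assertion applies. There are at least eleven components of color $1$, and at most three of them meet $S_B$. So \eqref{sums} and \eqref{atleasttwo} give $N\ge16$.

Next, define
\[
y(K)=
\begin{cases}
p(K)-2&\text{if }K\cap S_B=\emptyset,\\[2pt]
(N-12)/6&\text{if }K\cap S_B\ne\emptyset.
\end{cases}
\]
This function is nonnegative. For $b\in S_B$, the members of $\cC(b)$ contain no other vertex of $B$, so $\cC(b)$ is disjoint from $\cC(b')$ for every $b'\in B\setminus\{b\}$. By~\eqref{sums}, the value of $y$ on these six components is the average of $p-2$ over them. Thus $y$ and $p-2$ have the same sum over $\cC$, and the same sum over $\cC(b)$ for every $b\in B$. Since $|\cC|\ge66$ by Lemma~\ref{basic}(iii), we obtain
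\begin{equation}\label{ysums}
y(\cC(b))=N-12\quad\text{for all }b\in B,
\qquad
y(\cC)=6N-2|\cC|\le6N-132.
\end{equation}

Fix any $b_0\in B$. Let $z$ be zero on $\cC(b_0)$ and equal to $y$ elsewhere. By~\eqref{ysums},
\[
z(\cC)\le(6N-132)-(N-12)=5N-120.
\]
Let $\cD$ be the family given by Lemma~\ref{rounding} for $z$. The family $\cC(b_0)\cup\cD$ has at most ten members, so it misses some vertex $b$. As $\cC(b_0)$ covers $A$, we have $b\in B$. Also $\cC(b)\cap\cC(b_0)=\emptyset$, so $z$ agrees with $y$ on $\cC(b)$. Consequently
\[
N-12=z(\cC(b))\le\tfrac49\,(5N-120).
\]
This says that $11N\ge372$, whereas \eqref{small} gives $11N\le363$. The contradiction proves the theorem.
\end{proof}

\begin{remark}\label{rem:seven}
Lemma~\ref{dimension} and the first assertion of Lemma~\ref{twobasis} use only parts (i) and (ii) of Lemma~\ref{basic}, which also hold in Example~\ref{ex:doubling}. There a basis must meet all $2^{r-1}$ components of color $r$, so equality holds in Lemma~\ref{dimension}. For seven colors our estimates therefore allow $N=64$, which is too large for the rounding step.
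\end{remark}

\subsection{Diameters}\label{sec:diameters}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Let $G=K[A,B]$ have a cover by $2r-2$ monochromatic components. Suppose first that every monochromatic component is a single vertex or a complete bipartite graph. In a complete bipartite graph, the edges incident with the ends of a fixed edge form a spanning tree of diameter at most three. Replacing each nontrivial member of the cover by such a tree gives the result.

Otherwise some component, say of color $1$, contains two vertices from opposite classes that are not adjacent in it. A shortest path between them in this component has length at least three. Its first four vertices form a path $a,b',a',b$ of color $1$ for which $(a,b)$ has another color, say $2$.

Form a tree $T_1$ from this path by joining $a$ to all of its neighbors in color $1$ outside the path, and doing the same for $b$. Its diameter is at most five. Let $T_2$ consist of all edges of color $2$ incident with $a$ or $b$. This is a tree of diameter at most three. For each color $i\in\{3,\dots,r\}$, take the star of all edges of color $i$ at $a$, and the corresponding star at $b$. We have chosen $2+2(r-2)=2r-2$ monochromatic trees. They contain every neighbor of $a$ and every neighbor of $b$, so they cover $G$.
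\end{proof}

\end{document}
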